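# A Direct Proof of the Nominal Eilenberg Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urbat and Milius showed that varieties of data languages and pseudovarieties of orbit-finite nominal monoids form isomorphic lattices. Their proof combines nominal Stone duality with a categorical Birkhoff theorem. We give a short, self-contained proof of the same theorem that uses only congruences and elementary properties of supports. In addition, we show that the completeness condition in their definition of a variety amounts to a closure property: fresh atoms attached to the letters of a word may be erased.

## 1 Introduction

Many classes of regular languages are best understood through the finite monoids that recognize them. Eilenberg's variety theorem [4] explains why: the classes of regular languages closed under boolean operations, derivatives and homomorphic preimages match the classes of finite monoids closed under quotients, submonoids and finite products. For *data languages*, whose alphabets are infinite, the role of finite monoids is played by the *orbit-finite nominal monoids* of Bojańczyk [2]; see also Colcombet, Ley and Puppis [3]. Urbat and Milius [10] carried Eilenberg's theorem over to this setting.

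**Nominal Eilenberg Theorem.** *The complete lattice of varieties of data languages is isomorphic to that of pseudovarieties of nominal monoids.*

Their varieties obey two axioms with no classical counterpart: closure under certain infinite unions, and a condition named *completeness*. Their proof extends Petrişan's nominal Stone duality [6] to finitely supported maps, derives a finite local variety theorem, and passes to ideals to obtain a general local variety theorem. It then identifies varieties with the duals of equational theories and applies the categorical Birkhoff theorem of [5]. We know of no other proof. As noted in [1, 10], the general framework of [9] does not apply to nominal sets.

The aim of this paper is to prove the theorem, with the same definitions and the same isomorphism, without any of these tools. The argument rests on two observations, one for each of the extra axioms.

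1. Among the languages recognized by a fixed morphism, only finitely many have a given support. Together with the first axiom, this lets us express congruence classes as *finite* intersections (Proposition 4.4).
2. Completeness means that if one surjective morphism onto a monoid recognizes only languages of the variety, then so does every morphism into that monoid (Proposition 4.6).

The theorem then follows as in the finite case.

The overall plan is Eilenberg's [4], and syntactic congruences of data languages go back to Bojańczyk [2]. Morphisms recognizing only languages of a given class are a standard tool over finite alphabets, see e.g. Place and Zeitoun [8]. Fixing a support to recover finiteness also underlies the nominal compactness of Birkmann, Milius and Urbat [1]. Lemmas 2.1 and 3.2 are known [5, 7, 10]. The description of atom-finite local varieties by morphisms, and the link between completeness and support-reflecting quotients, are obtained in [10] by duality. We prove all of these facts here. Our contribution is the elementary route, which leads from languages to monoids with no intermediate objects.

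As a complement, Section 5 replaces completeness by a simple closure property. That section is not needed for the main theorem.

## 2 Nominal Sets

We collect the notions we need; see Pitts [7] for background. Let $\mathbb A$ be a countably infinite set of *atoms* and $\mathrm{Perm}$ the group of permutations of $\mathbb A$ that move finitely many atoms. Every injection from a finite subset of $\mathbb A$ into $\mathbb A$ extends to such a permutation. Throughout, $S$ denotes a finite set of atoms, and $\mathrm{Perm}_S$ is the subgroup fixing $S$ pointwise.

Let $\mathrm{Perm}$ act on a set $X$. Then $S$ *supports* $x\in X$ if $\mathrm{Perm}_S$ fixes $x$. The set $X$ is *nominal* if each element has a finite support. In that case each $x$ has a least finite support $\operatorname{supp}x$, and $\operatorname{supp}(\pi x)=\pi[\operatorname{supp}x]$. Permutations act componentwise on tuples and words, and elementwise on subsets. A map is *equivariant* if it commutes with the action, and a subset or relation is equivariant if the action preserves it.

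It is immediate from the definitions that permutations agreeing on $\operatorname{supp}x$ agree on $x$, and that an equivariant map $f$ satisfies $\operatorname{supp}f(x)\subseteq\operatorname{supp}x$, with equality if $f$ is injective.

The *$S$-orbit* of $x$ is $\{\pi x:\pi\in\mathrm{Perm}_S\}$, and an *orbit* is an $\emptyset$-orbit. A nominal set with finitely many orbits is *orbit-finite*. This property clearly passes to equivariant subsets and equivariant images.

**Lemma 2.1.** *Let $X$ and $Y$ be orbit-finite. Then $X$ has finitely many $S$-orbits, and hence finitely many subsets supported by $S$. Moreover, $X\times Y$ is orbit-finite.*

*Proof.* We may assume that $X$ is the orbit of a single element $x$. Each permutation $\pi$ restricts to a partial map from $\operatorname{supp}x$ to $S$, defined on the atoms that $\pi$ sends into $S$. There are finitely many such partial maps. If $\pi$ and $\sigma$ give the same one, then the identity on $S$ and the assignment $\pi(b)\mapsto\sigma(b)$, for $b\in\operatorname{supp}x$, combine to an injection. It extends to some $\rho\in\mathrm{Perm}_S$, and $\rho\pi x=\sigma x$. So there are finitely many $S$-orbits. A subset supported by $S$ is a union of $S$-orbits.

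Every orbit of $X\times Y$ contains a pair $(x,y)$ in which $x$ is one of finitely many orbit representatives of $X$, and $y$ is one of finitely many representatives of the $(\operatorname{supp}x)$-orbits of $Y$. ∎

A nominal set is *strong* if $\pi x=x$ implies that $\pi$ fixes $\operatorname{supp}x$ pointwise. An example is the single-orbit set $\mathbb A^{\#n}$ of $n$-tuples of distinct atoms. An *alphabet* is an orbit-finite strong nominal set. The symbols $\Sigma,\Delta,\Gamma$ always denote alphabets.

## 3 Pseudovarieties of Nominal Monoids

A *nominal monoid* is a nominal set with an equivariant monoid multiplication and a unit of empty support. An example is the monoid $\Sigma^*$ of words. *Morphisms* are equivariant monoid homomorphisms. *Submonoids* and *quotients* are given by injective and surjective morphisms, respectively.

**Definition 3.1 (Pseudovariety).** A nonempty class of orbit-finite nominal monoids is a *pseudovariety* if it is closed under binary products, submonoids and quotients.

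A morphism $c\colon M\to N$ is *support-reflecting* if each $n\in N$ has a preimage with the same least support as $n$. Such a morphism is in particular surjective.

We construct morphisms by the following *extension principle*. Let $a_1,\dots,a_k$ represent the orbits of $\Sigma$, and let $x_1,\dots,x_k$ be elements of a nominal monoid $M$ with $\operatorname{supp}x_i\subseteq\operatorname{supp}a_i$. Then exactly one morphism $\Sigma^*\to M$ sends each $a_i$ to $x_i$. Indeed, it must send the letter $\pi a_i$ to $\pi x_i$. This is well defined: since $\Sigma$ is strong, $\pi a_i=\sigma a_i$ forces $\pi$ and $\sigma$ to agree on $\operatorname{supp}a_i$, hence on $x_i$.

**Lemma 3.2.** *Let $M$ be an orbit-finite nominal monoid.*

1. *There is a support-reflecting morphism $c\colon\Delta^*\twoheadrightarrow M$ for some alphabet $\Delta$.*
2. *Given any such $c$, every morphism $g\colon\Sigma^*\to M$ equals $c\circ h$ for some morphism $h\colon\Sigma^*\to\Delta^*$.*

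*Proof.* (1) Let $m_1,\dots,m_k$ represent the orbits of $M$, and let $t_i\in\mathbb A^{\#n_i}$ list the atoms of $\operatorname{supp}m_i$. Take for $\Delta$ the disjoint union of the $k$ sets $\mathbb A^{\#n_i}$, and define $c$ by $t_i\mapsto m_i$. Then $\pi t_i$ is a preimage of $\pi m_i$ with the same least support.

(2) For each orbit representative $a_i$ of $\Sigma$, choose a word $w_i$ with $c(w_i)=g(a_i)$ and $\operatorname{supp}w_i=\operatorname{supp}g(a_i)\subseteq\operatorname{supp}a_i$. Define $h$ by $a_i\mapsto w_i$. Then $c\circ h=g$ by uniqueness of extensions. ∎

## 4 Congruences and the Nominal Eilenberg Correspondence

This section contains the proof of the main theorem. We first work over one alphabet and then let the alphabet vary. Definitions 4.1, 4.2 and 4.5 are those of [10], apart from the shorthand terms "recognizer" and "prevariety".

### 4.1 Local Varieties

**Definition 4.1 (Recognition).** A *data language* over $\Sigma$ is a finitely supported subset of $\Sigma^*$. A *recognizer* is a morphism $e\colon\Sigma^*\to M$ with $M$ orbit-finite. The set of languages it *recognizes* is
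$$R(e)=\{\,e^{-1}[P] : P\subseteq M\text{ finitely supported}\,\}.$$
A data language is *recognizable* if it lies in some $R(e)$.

**Definition 4.2 (Local Variety).** A *local variety* over $\Sigma$ is an equivariant set $\mathcal W$ of recognizable data languages over $\Sigma$ that contains $\emptyset$ and $\Sigma^*$ and is closed under

- finite unions, finite intersections and complements;
- *derivatives* $L\mapsto x^{-1}Ly^{-1}=\{u: xuy\in L\}$, for $x,y\in\Sigma^*$;
- *unions of $S$-orbits* $L\mapsto\bigcup_{\pi\in\mathrm{Perm}_S}\pi L$, for all finite $S\subseteq\mathbb A$.

Its minimal nonempty members are called *atomic*. It is *atom-finite* if the atomic languages form an orbit-finite set and every nonempty member includes one of them.

The *fibres* of a recognizer $e$ are the sets $e^{-1}(m)$. We write $\ker e$ for the congruence whose classes are the nonempty fibres.

**Lemma 4.3.** *Let $e\colon\Sigma^*\to M$ be a recognizer.*

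1. *$R(e)$ consists of the data languages that are unions of fibres of $e$.*
2. *$R(e)$ is an atom-finite local variety whose atomic languages are the nonempty fibres.*
3. *A local variety that contains $e^{-1}(m)$ for one $m$ in each orbit of $M$ includes $R(e)$.*

*Proof.* (1) Any support of $P$ supports $e^{-1}[P]$. Conversely, a union $L$ of fibres equals $e^{-1}[e[L]]$, and any support of $L$ supports $e[L]$.

(2) Since $\ker e$ is an equivariant congruence, permutations and the operations of Definition 4.2 preserve unions of fibres. They also preserve finite support: a union of an $S$-orbit is supported by $S$, and $x^{-1}Ly^{-1}$ is supported by $\operatorname{supp}x\cup\operatorname{supp}L\cup\operatorname{supp}y$. The nonempty fibres lie in $R(e)$, so by (1) they are its atomic languages and every nonempty member includes one. They form an equivariant image of $e[\Sigma^*]\subseteq M$, hence an orbit-finite set.

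(3) By equivariance, the local variety contains all fibres. A set $P\subseteq M$ supported by $S$ is a finite union of $S$-orbits by Lemma 2.1. The preimage of the $S$-orbit of $m$ is $\bigcup_{\pi\in\mathrm{Perm}_S}\pi\, e^{-1}(m)$, which lies in the local variety. ∎

For recognizers $e,f$ over $\Sigma$, part (1) gives
$$R(f)\subseteq R(e)\iff\ker e\subseteq\ker f.\tag{4.1}$$
Thus $R(e)$ is unchanged when we replace the codomain of $e$ by its image. If $e$ and $f$ are surjective, (4.1) says that $R(f)\subseteq R(e)$ iff $f=q\circ e$ for a surjective morphism $q$, and $q$ is an isomorphism when $R(f)=R(e)$. Moreover, by definition, every morphism $h\colon\Delta^*\to\Sigma^*$ satisfies
$$R(e\circ h)=\{\,h^{-1}[L]:L\in R(e)\,\}.\tag{4.2}$$

The next result does the work of duality in our proof.

**Proposition 4.4.** *For a local variety $\mathcal W$ over $\Sigma$, the following are equivalent:*

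1. *$\mathcal W$ is atom-finite;*
2. *$\mathcal W\subseteq R(e)$ for some recognizer $e$;*
3. *$\mathcal W=R(f)$ for some surjective recognizer $f$.*

*Proof.* By Lemma 4.3(2), statement (3) implies the other two. For the converses, write $u\sim v$ if the words $u$ and $v$ belong to the same languages of $\mathcal W$. Since $\mathcal W$ is equivariant and closed under derivatives, $\sim$ is an equivariant congruence. Let $f\colon\Sigma^*\twoheadrightarrow N=\Sigma^*/{\sim}$ be the quotient morphism. It suffices to show that

> $N$ is orbit-finite and every $\sim$-class belongs to $\mathcal W$,

for then $\mathcal W\subseteq R(f)$ by Lemma 4.3(1) and $R(f)\subseteq\mathcal W$ by Lemma 4.3(3).

Assume (1). The atomic languages form finitely many orbits, so their union lies in $\mathcal W$. Its complement includes no atomic language and is therefore empty. By minimality, an atomic language is included in or disjoint from each member of $\mathcal W$, so it is a $\sim$-class. Hence the $\sim$-classes are exactly the atomic languages, and the claim follows.

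Assume (2). Then $\ker e\subseteq{\sim}$, so $N$ is a quotient of $e[\Sigma^*]$ and thus orbit-finite. Fix a word $u$ and put $S=\operatorname{supp}u$. A member $L$ of $\mathcal W$ supported by $S$ is the preimage of the set $e[L]$, which is supported by $S$. By Lemma 2.1 there are only finitely many such $L$. Therefore
$$K=\bigcap\{\,L\in\mathcal W: u\in L\text{ and }S\text{ supports }L\,\}$$
belongs to $\mathcal W$. We show that $K$ is the class of $u$.

Let $L$ be *any* member of $\mathcal W$ containing $u$, and put
$$L^\circ=\bigcap_{\pi\in\mathrm{Perm}_S}\pi L .$$
This language lies in $\mathcal W$, being the complement of the union of the $S$-orbit of $\Sigma^*\setminus L$. It is supported by $S$, and it contains $u$ because $\mathrm{Perm}_S$ fixes $u$. Hence $K\subseteq L^\circ\subseteq L$. As $\mathcal W$ is closed under complements, every word of $K$ is equivalent to $u$. Conversely, every word equivalent to $u$ lies in $K$, since $u\in K\in\mathcal W$. ∎

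### 4.2 Varieties of Data Languages

**Definition 4.5 (Variety).** A *prevariety* $\mathcal V$ assigns to each alphabet $\Sigma$ a local variety $\mathcal V_\Sigma$, such that $h^{-1}[L]\in\mathcal V_\Delta$ for all morphisms $h\colon\Delta^*\to\Sigma^*$ and all $L\in\mathcal V_\Sigma$.

It is *complete* if for every atom-finite local variety $\mathcal W\subseteq\mathcal V_\Sigma$ there are an alphabet $\Delta$, a morphism $h\colon\Sigma^*\to\Delta^*$ and an atom-finite local variety $\mathcal W'\subseteq\mathcal V_\Delta$ such that

- (a) $L\mapsto h^{-1}[L]$ is a bijection from $\mathcal W'$ to $\mathcal W$;
- (b) each atomic language $L$ of $\mathcal W'$ contains a word $w$ with $\operatorname{supp}w=\operatorname{supp}L$.

A *variety of data languages* is a complete prevariety. Varieties are ordered by inclusion at each alphabet.

For a prevariety $\mathcal V$, let $\mathsf{Mon}(\mathcal V)$ be the class of orbit-finite nominal monoids $M$ that recognize only languages of $\mathcal V$. That is, $R(g)\subseteq\mathcal V_\Gamma$ for every alphabet $\Gamma$ and every morphism $g\colon\Gamma^*\to M$.

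**Proposition 4.6.** *A prevariety $\mathcal V$ is complete iff every surjective recognizer $e\colon\Sigma^*\twoheadrightarrow M$ satisfies*
$$R(e)\subseteq\mathcal V_\Sigma\implies M\in\mathsf{Mon}(\mathcal V).\tag{$*$}$$

*Proof.* By Proposition 4.4, the local varieties in Definition 4.5 are exactly those of the form $\mathcal W=R(e)$ and $\mathcal W'=R(c)$, for surjective recognizers $e\colon\Sigma^*\twoheadrightarrow M$ and $c\colon\Delta^*\twoheadrightarrow N$. We restate (a) and (b) in these terms.

By (4.2), the map $L\mapsto h^{-1}[L]$ sends $R(c)$ onto $R(c\circ h)$. If $c\circ h$ is surjective, this map is injective, because $(c\circ h)^{-1}[P]$ determines $P$. If $c\circ h$ misses an element $n$, it is not, because the distinct languages $c^{-1}(n)$ and $\emptyset$ have the same preimage. So *(a) says that $c\circ h$ is surjective and $R(c\circ h)=R(e)$.*

The map $n\mapsto c^{-1}(n)$ is an equivariant bijection from $N$ to the atomic languages of $R(c)$, so it preserves least supports. So *(b) says that $c$ is support-reflecting.*

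Now let $\mathcal V$ be complete and $R(e)\subseteq\mathcal V_\Sigma$. Take $h$ and $c$ satisfying (a) and (b), with $R(c)\subseteq\mathcal V_\Delta$. By (a) and (4.1), $M\cong N$. By (b) and Lemma 3.2(2), every morphism $g\colon\Gamma^*\to N$ has the form $c\circ k$. Then (4.2) and closure under preimages give $R(g)\subseteq\mathcal V_\Gamma$. Thus $N$, and with it $M$, lies in $\mathsf{Mon}(\mathcal V)$.

Conversely, assume $(*)$ and let $R(e)\subseteq\mathcal V_\Sigma$. Lemma 3.2 provides a support-reflecting $c\colon\Delta^*\twoheadrightarrow M$ and a morphism $h$ with $c\circ h=e$. These satisfy (a) and (b), and $R(c)\subseteq\mathcal V_\Delta$ because $M\in\mathsf{Mon}(\mathcal V)$. ∎

For a pseudovariety $\mathbf P$, let $\mathsf{Lang}(\mathbf P)_\Sigma$ be the union of the sets $R(e)$, taken over all morphisms $e\colon\Sigma^*\to M$ with $M\in\mathbf P$. We can now prove the theorem of Urbat and Milius.

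**Theorem 4.7 (Nominal Eilenberg Theorem).** *The maps $\mathsf{Mon}$ and $\mathsf{Lang}$ are mutually inverse isomorphisms between the complete lattices of varieties of data languages and of pseudovarieties of nominal monoids.*

*Proof.* Let $\mathcal V$ be a variety and $\mathbf P$ a pseudovariety.

(1) *$\mathsf{Mon}(\mathcal V)$ is a pseudovariety.* It contains the trivial monoid, which recognizes only $\emptyset$ and $\Sigma^*$. It is closed under submonoids, since composing a recognizer with an injective morphism does not change its kernel. It is closed under products by Lemmas 2.1 and 4.3(3), since each fibre of $\langle g_1,g_2\rangle\colon\Gamma^*\to M_1\times M_2$ is the intersection of a fibre of $g_1$ with a fibre of $g_2$.

For quotients, let $q\colon M\twoheadrightarrow N$ with $M\in\mathsf{Mon}(\mathcal V)$, and choose $c\colon\Delta^*\twoheadrightarrow M$ by Lemma 3.2(1). Then $q\circ c$ is surjective and $R(q\circ c)\subseteq R(c)\subseteq\mathcal V_\Delta$. By $(*)$, $N\in\mathsf{Mon}(\mathcal V)$.

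(2) *$\mathsf{Lang}(\mathsf{Mon}(\mathcal V))=\mathcal V$.* The inclusion $\subseteq$ holds by definition. Conversely, let $L\in\mathcal V_\Sigma$ be recognized by $e$. The intersection $\mathcal V_\Sigma\cap R(e)$ is a local variety containing $L$. By Proposition 4.4 it equals $R(f)$ for a surjective recognizer $f\colon\Sigma^*\twoheadrightarrow N$. So $N$ recognizes $L$, and $N\in\mathsf{Mon}(\mathcal V)$ by $(*)$.

(3) *$\mathsf{Lang}(\mathbf P)$ is a prevariety.* Any finitely many languages of $\mathsf{Lang}(\mathbf P)_\Sigma$ lie in $R(g)$ for a single surjective $g\colon\Sigma^*\twoheadrightarrow N$ with $N\in\mathbf P$: combine their recognizers into a morphism to the product, and pass to its image. Since each $R(g)$ is a local variety, so is $\mathsf{Lang}(\mathbf P)_\Sigma$. Closure under preimages follows from (4.2).

(4) *$\mathsf{Lang}(\mathbf P)$ is complete, and $\mathsf{Mon}(\mathsf{Lang}(\mathbf P))=\mathbf P$.* We claim that every surjective recognizer $e\colon\Sigma^*\twoheadrightarrow M$ with $R(e)\subseteq\mathsf{Lang}(\mathbf P)_\Sigma$ has $M\in\mathbf P$. Pick one element from each orbit of $M$, and choose $g\colon\Sigma^*\twoheadrightarrow N$ as in (3) for the corresponding fibres of $e$. Then $R(e)\subseteq R(g)$ by Lemma 4.3(3). By (4.1), $M$ is a quotient of $N\in\mathbf P$, which proves the claim.

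By definition, $\mathbf P\subseteq\mathsf{Mon}(\mathsf{Lang}(\mathbf P))$. So the claim yields $(*)$, and $\mathsf{Lang}(\mathbf P)$ is complete. For the reverse inclusion, let $M\in\mathsf{Mon}(\mathsf{Lang}(\mathbf P))$ and apply the claim to a morphism $c\colon\Delta^*\twoheadrightarrow M$ from Lemma 3.2(1).

Thus the two maps are mutually inverse, and both are clearly monotone. Finally, the orbit-finite nominal monoids form a pseudovariety, and any intersection of pseudovarieties is one, since each contains the trivial monoid. So pseudovarieties form a complete lattice, and hence so do varieties. ∎

## 5 Erasing Fresh Atoms: Completeness as a Closure Property

Completeness is an existential statement about other alphabets. We show that it can be replaced by a closure rule. For an alphabet $\Sigma$, put
$$\Sigma\otimes\mathbb A=\{\,(a,b)\in\Sigma\times\mathbb A: b\notin\operatorname{supp}a\,\}.$$
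This set is strong, and orbit-finite by Lemma 2.1, so it is again an alphabet. Erasing second components defines a surjective morphism $p_\Sigma\colon(\Sigma\otimes\mathbb A)^*\twoheadrightarrow\Sigma^*$.

**Theorem 5.1.** *For a prevariety $\mathcal V$, the following are equivalent:*

1. *$\mathcal V$ is complete;*
2. *for every surjective morphism $h\colon\Delta^*\twoheadrightarrow\Sigma^*$ and every recognizable $L\subseteq\Sigma^*$, if $h^{-1}[L]\in\mathcal V_\Delta$ then $L\in\mathcal V_\Sigma$;*
3. *the implication in (2) holds for the morphisms $h=p_\Sigma$.*

*Proof.* (1)⇒(2). Let $e\colon\Sigma^*\twoheadrightarrow M$ recognize $L$. By Proposition 4.4, $\mathcal V_\Delta\cap R(e\circ h)=R(f)$ for a surjective recognizer $f\colon\Delta^*\twoheadrightarrow N$, and $N\in\mathsf{Mon}(\mathcal V)$ by $(*)$. By (4.1), $f=q\circ e\circ h$ for some morphism $q$. Since $h^{-1}[L]\in R(f)$, we have $h^{-1}[L]=h^{-1}[K]$ for some $K\in R(q\circ e)\subseteq\mathcal V_\Sigma$. As $h$ is surjective, $L=K$.

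(2)⇒(3) is trivial.

(3)⇒(1). We verify $(*)$. Let $e\colon\Sigma^*\twoheadrightarrow M$ satisfy $R(e)\subseteq\mathcal V_\Sigma$, and let $g\colon\Gamma^*\to M$ be a morphism. Since $M$ is orbit-finite, there is an $n$ such that each element of $M$ has an $e$-preimage supported by at most $n$ atoms. Obtain $\Delta$ from $\Gamma$ by applying $-\otimes\mathbb A$ exactly $n$ times, and let $p\colon\Delta^*\to\Gamma^*$ be the composite of the $n$ erasing morphisms. The least support of each letter of $\Delta$ has at least $n$ atoms.

For each orbit representative $d$ of $\Delta$, put $m=g(p(d))$ and choose $w\in e^{-1}(m)$ with $|\operatorname{supp}w|\le n\le|\operatorname{supp}d|$. Both $\operatorname{supp}w$ and $\operatorname{supp}d$ include $\operatorname{supp}m$. Hence some permutation $\pi$ fixes $\operatorname{supp}m$ pointwise and maps $\operatorname{supp}w$ into $\operatorname{supp}d$. Then $e(\pi w)=m$, and the assignments $d\mapsto\pi w$ extend to a morphism $k\colon\Delta^*\to\Sigma^*$ with $e\circ k=g\circ p$.

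For $L\in R(g)$ we thus have $p^{-1}[L]\in R(e\circ k)\subseteq\mathcal V_\Delta$. Preimages of recognizable languages are recognizable, so $n$ applications of (3) give $L\in\mathcal V_\Gamma$. Hence $M\in\mathsf{Mon}(\mathcal V)$. ∎

## 6 Conclusions and Future Work

The Nominal Eilenberg Theorem can be proved by congruences alone. Beyond the classical argument, one needs the finiteness of the number of $S$-orbits and the extension principle for strong alphabets. By Theorem 5.1, varieties of data languages can also be defined entirely by closure properties. We have not treated the other results of [10], such as the nominal Eilenberg–Schützenberger theorem.

It would be interesting to know how far the argument extends to atoms with additional structure, such as a linear order. Proposition 4.4 relies only on the finiteness of the number of $S$-orbits. The proof of Theorem 5.1, in contrast, moves atoms around freely and would have to be adapted.
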